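# MAXIMIN OPTIMAL DESIGNS CAN HAVE FAR FEWER SUPPORT POINTS THAN BAYESIAN OPTIMAL DESIGNS

Claude

*Autonomous unpublished manuscript*

Standardized maximin and Bayesian $D$-optimal designs acquire more support points as the range of a nonlinear parameter grows, and the maximin design is commonly expected to need more of them. We show that this order can be reversed by a power of the range. The models are the Gaussian peak models with any number $m\ge2$ of parameters. The position of the peak lies in $[-B,B]$, and the error variance is constant up to an arbitrarily small bump at the origin. For all large $B$, every standardized maximin $D$-optimal design has $B$ support points up to logarithmic factors, whereas the Bayesian $D$-optimal design for the uniform prior has at least $cB^{4/3}$. The cause is a resonance in the maximin problem, through which a local disturbance changes the design on the whole interval. The bump may even be as small as $\exp(-B^{c})$.

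**1. Robust designs for peak models.** Suppose that independent normal observations with variance $v(x)$ can be taken at any $x\in\mathbb R$, with mean

$$\eta(x)=\theta_1e^{-z^2/4}\Big(1+\sum_{j=3}^{m-1}\theta_jz^j\Big),\qquad z=\frac{x-\beta}{\theta_2}.\tag{1.1}$$

The $m\ge 2$ parameters to be estimated are $\beta,\theta_1,\dots,\theta_{m-1}$. For $m=2$ these are the position and height of a peak of known width, and for $m=3$ the width is estimated as well. The experiment is planned at $\theta_1\ne0$, $\theta_2=1$ and $\theta_j=0$ for $j\ge3$. Of the position we know only that $\beta\in\mathcal B=[-B,B]$.

Let $\varphi$ be the standard normal density and $q=(q_0,\dots,q_{m-1})^T$ the vector of its orthonormal Hermite polynomials. A design is a probability measure $\xi$ on $\mathbb R$. Up to a congruence that does not involve $\xi$, its information matrix is

$$M(\xi,\beta)=\int\frac{K(\beta-x)}{v(x)}\,\xi(dx),\qquad K=\varphi\,qq^T .\tag{1.2}$$

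The same matrix occurs for Poisson counts with a Gaussian intensity profile and exposure $1/v$. Put $\Lambda_v(\beta)=\sup_\xi\det M(\xi,\beta)$. The *standardized maximin* and the *Bayesian* $D$-optimal designs maximize

$$\min_{\beta\in\mathcal B}\frac{\det M(\xi,\beta)}{\Lambda_v(\beta)}\qquad\text{and}\qquad\int_{\mathcal B}\log\det M(\xi,\beta)\,d\beta ,\tag{1.3}$$

respectively.

Chaloner and Larntz [5] found numerically that Bayesian designs gain support points as the prior spreads out. Braess and Dette [3] gave conditions under which the support is unbounded for both criteria. Their conditions are weaker for the maximin criterion, and they offered this as the reason why maximin designs usually have the larger support. The arguments in [3] give lower bounds only, so they cannot decide the comparison.

More is known about a related scalar problem, the capacity-achieving input of the Gaussian channel on $[-B,B]$. Dytso, Yagli, Poor and Shamai [7] bounded its support by $O(B^2)$ by counting zeros, a method also applied to mixture likelihoods in [13]. The order $B^{4/3}$ was predicted in [12, 1]. Firdaus, Barletta and Dytso [9] proved the corresponding lower bound, and the exact asymptotics were obtained by Fan, Zou, Gao and Wang [8] and by Li [11]. Taken together with [3], this suggests at least $B^{4/3}$ points for both criteria in (1.3).

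We prove that this prediction is right for the Bayesian criterion and can fail for the maximin criterion. Under a small local disturbance of the variance the Bayesian bound $B^{4/3}$ persists, while the growth exponent of the maximin design is exactly $1$. To our knowledge this is the first proof of a reversal of the expected order by a power of $B$.

Section 2 introduces the resonance and the optimality conditions. The two criteria are treated in Sections 3 and 4, and Section 5 states what remains open. The proofs are collected in the Appendix.

**2. Preliminaries.** We write $\lambda$ for Lebesgue measure, $\hat f(\omega)=\int e^{-i\omega x}f(x)\,dx$, $\langle U,U'\rangle=\operatorname{tr}(UU')$, and $\|\cdot\|$ for the Frobenius norm. Note that $\int K\,d\lambda=I$.

To first order, the $D$-criterion responds to a perturbation of the uniform design through the kernel $k=\operatorname{tr}K$. In terms of Laguerre polynomials, $q_j^2\varphi$ has Fourier transform $L_j(\omega^2)e^{-\omega^2/2}$. Summing over $j<m$ gives

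$$\hat k(\omega)=L^{(1)}_{m-1}(\omega^2)e^{-\omega^2/2},\qquad k=\mathcal L\varphi,\qquad\mathcal L=L^{(1)}_{m-1}(-\partial^2).\tag{2.1}$$

The zeros of $L^{(1)}_{m-1}$ are positive and simple [14]. Hence $\hat k$ has $m-1$ positive zeros $\omega_1,\dots,\omega_{m-1}$, which are algebraic numbers. We call them the *resonances*. The null space $\mathcal N$ of $\mathcal L$ is spanned by the waves $\cos\omega_jx$ and $\sin\omega_jx$, and $k*w=0$ for $w\in\mathcal N$. Since these waves are bounded, variation of constants gives, for smooth $F$ and all $x,x_0$,

$$\max_{i<2m-2}|F^{(i)}(x)|\le C\max_{i<2m-2}|F^{(i)}(x_0)|+C\Big|\int_{x_0}^x|\mathcal LF|\,d\lambda\Big|.\tag{2.2}$$

DEFINITION 2.1. A function $V$ is a *resonant bump* if $V=\varphi*\mu$, where $\mu$ is an even finite signed measure with compact support and $\hat\mu(\omega_j)\ne0$ for at least one $j$.

The last condition excludes only a proper linear subspace, and $V=\varphi$ is a resonant bump for every $m$. From now on

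$$v=1+\varepsilon V,\qquad|\varepsilon|\le\varepsilon_0,\qquad B\ge B_0,\tag{2.3}$$

where $V$ is a resonant bump. The small constant $\varepsilon_0$, the large constant $B_0$ and the positive constants $c,C$ depend only on $m$ and $\mu$. The values of $c$ and $C$ may change from line to line.

The first lemma describes the standardization $S=\log(\Lambda_v/\Lambda_1)$, which is an even continuous function.

LEMMA 2.2. *There is an even finite signed measure $\mu_1$ with compact support, with $\hat\mu_1(\omega_j)\neq0$ for some $j$, such that*

$$S(\beta)=\varepsilon(\varphi*\mu_1)(\beta)+O(\varepsilon^2e^{-c\beta^2}).\tag{2.4}$$

It is convenient to replace $\xi$ by a multiple $\zeta$ of $\xi/v$, which has the same support. By homogeneity, the maximin problem is to minimize $\int v\,d\zeta$ over finite nonnegative measures subject to $\log\det(K*\zeta)\ge S$ on $\mathcal B$. The Bayesian problem is to maximize $\int_{\mathcal B}\log\det(K*\zeta)\,d\lambda-m\int v\,d\zeta$. Solutions exist by vague compactness. For a solution of either problem we write

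$$M=K*\zeta,\qquad\nu=\zeta-\lambda,\qquad u=K*\nu=M-I,\qquad F=\varphi*\nu .$$

The upper left entry of $u$ is $F$, and every entry is a linear combination of $F,\dots,F^{(2m-2)}$.

LEMMA 2.3. *There is a measure $\pi\ge0$ on $\mathcal B$ such that*

$$g(x)=mv(x)-s(x),\qquad s(x)=\int\langle M(\beta)^{-1},K(\beta-x)\rangle\,\pi(d\beta),\tag{2.5}$$

*defines a nonnegative function $g$ that vanishes on $\operatorname{supp}\zeta$. The measures $\zeta$, $\pi$ and $(\operatorname{tr}M^{-1})\pi$ have mass at most $C$ on each unit interval.*

*In the Bayesian case $\pi=\lambda|_{\mathcal B}$. In the maximin case $\log\det M=S$ on $\operatorname{supp}\pi$, $cI\le M\le CI$ on $\mathcal B$, and $g$ vanishes on the support of every optimal design. There is also a maximin solution for which $\zeta$ and $\pi$ are even.*

The first assertion is the usual equivalence theorem. In the maximin case $\pi$ is a least favorable prior; see [15, 6].

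**3. Standardized maximin $D$-optimal designs.** Our main result determines the size of the support up to logarithmic factors.

THEOREM 3.1. *Assume* (2.3) *with $\varepsilon\ne0$. The number $N$ of support points of any standardized maximin $D$-optimal design satisfies*

$$cB\sqrt{\log B}\le N\le CB\Big(\log\frac B{|\varepsilon|}\Big)^{\gamma}.\tag{3.1}$$

*The exponent $\gamma\geq1$ depends only on $m$, and $\gamma=1$ for $m=2$.*

The function $g$ is entire, so it can have many zeros only where it is extremely small. The upper bound therefore follows from the next statement, in which $A$ is a large constant depending on $m$ and $\mu$.

PROPOSITION 3.2. *Let $\varepsilon\neq0$, let $(\zeta,\pi)$ be an even maximin solution, and put $T=A(\log(B/|\varepsilon|))^\gamma$. If $2T\le X\le B-2T$, then*

$$\max_{|x-X|\le T}g(x)>e^{-T^2}.$$

The proof is by contradiction. If $g$ were this small, $\det M$ would be almost constant near $\pm X$. An identity for Hankel determinants then shows that $M$ itself is almost constant there, so the design carries no resonant wave at $\pm X$.

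But the bump excites such a wave through (2.4), and by symmetry it travels in both directions. It would have to be absorbed before it reaches $\pm X$. An energy inequality shows that absorption requires the smoothed density of $\pi$ to be negative by a definite amount, and the information available near $X$ excludes this.

EXAMPLE 3.3. Let the position and height be unknown, and let $v=1+\varepsilon\varphi$. With $f=\varphi*\zeta$,

$$\det M=f^2+ff''-f'^2,\qquad\hat k(\omega)=(2-\omega^2)e^{-\omega^2/2},$$

so the resonance is $\sqrt2$. For every fixed small $\varepsilon\neq0$ the maximin design has between $cB\sqrt{\log B}$ and $O(B\log B)$ points. If the width is estimated as well, the resonances are $(3\pm\sqrt3)^{1/2}$, and the number of points is again $B^{1+o(1)}$.

**4. Bayesian $D$-optimal designs.** The Bayesian problem is controlled by the whole matrix $\hat K(\omega)$, which never vanishes, rather than by its trace. The effect of the bump therefore dies out quickly.

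THEOREM 4.1. *Assume* (2.3), *where $\varepsilon=0$ is allowed. Any Bayesian $D$-optimal design for the uniform prior on $\mathcal B$ has at least $cB^{4/3}$ and at most $CB^2$ support points.*

The proof adapts the weighted commutator method of [9] and [8, Lemma 3.1] to information matrices. Together the two theorems give the comparison.

COROLLARY 4.2. *Let $N_{\rm mm}$ and $N_{\rm Bayes}$ be the support sizes of optimal designs for the two criteria. Under* (2.3) *with $\varepsilon\neq0$,*

$$\frac{N_{\rm mm}}{N_{\rm Bayes}}\le CB^{-1/3}\Big(\log\frac B{|\varepsilon|}\Big)^\gamma .$$

REMARK 4.3. The constants do not depend on $\varepsilon$. For $m=2$, a single bump of height $\exp(-B^{1/4})$ already gives $N_{\rm mm}=O(B^{5/4})=o(N_{\rm Bayes})$.

REMARK 4.4. The corollary is consistent with the theorems of [3]. It shows that the comparison suggested in [3, Remark 4.6] is not a general law, even for information that decays at a Gaussian rate. The statement is asymptotic and does not conflict with numerical experience for moderate $B$.

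**5. Conclusions.** In Gaussian peak models with two or more parameters, a small resonant bump in the variance leaves the maximin design with a vanishing fraction of the number of points of the Bayesian design. The feature responsible is a real zero of the Fourier transform of $\operatorname{tr}K$, which conditions on the decay of efficiencies do not detect.

Several questions remain open. We do not determine the power of the logarithm in (3.1). Our near-linear upper bound uses the symmetry of the problem, and it does not cover exactly constant variance. For that case Remark 4.3 shows only that a maximin law $B^{4/3}$, if it holds at all, is destroyed by stretched exponentially small local perturbations. The two-parameter logistic model also has a resonance, but Step 2 below is specific to the Gaussian shape, and we make no claim about that model.

## APPENDIX: PROOFS

**A.1. Proofs of Lemmas 2.2 and 2.3.** For $v=1$, the locally $D$-optimal design $\xi_\beta$ has equal masses at the points $\beta+t_i$, where $t_1,\dots,t_m$ are the zeros of $q_m$; see [10]. Its sensitivity function at $\beta+x$ is $d_0(x)=\sum_id_i(x)\le m$. Here $d_i$ is $\varphi$ times a multiple of the squared Lagrange polynomial, with $d_i(t_j)=m\delta_{ij}$.

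The function $d_0'/\varphi$ is a polynomial of degree $2m-1$. It vanishes at the $t_i$ and between them, so its zeros are simple. Hence

$$d_0(x)\le m-c\min\{1,\min_i(x-t_i)^2\}.$$

For general $v$, the sensitivity of $\xi_\beta$ is $d(x)=\sum_id_i(x)v(\beta+t_i)/v(\beta+x)$. We have $|d-d_0|\le C|\varepsilon|$ everywhere. Since $d(t_i)=m$, we also have $|d-d_0|\le C|\varepsilon|e^{-c\beta^2}|x-t_i|$ for $|x-t_i|\le1$. By concavity,

$$0\le\log\Lambda_v(\beta)-\log\det M(\xi_\beta,\beta)\le\sup d-m\le C\varepsilon^2e^{-c\beta^2}.$$

As $\det M(\xi_\beta,\beta)=\Lambda_1/\prod_iv(\beta+t_i)$, this proves (2.4) with $\mu_1=-\sum_i\mu*\delta_{-t_i}$.

By the Lindemann–Weierstrass theorem [2], exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. Thus $\sum_le^{i\omega_jt_l}\ne0$, and $\hat\mu_1(\omega_j)\ne0$ whenever $\hat\mu(\omega_j)\ne0$. This proves Lemma 2.2.

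The maximin problem is a convex program satisfying Slater's condition. It therefore has a Lagrange multiplier $\pi$, carried by $\{\log\det M=S\}$. In both problems $\zeta$ then maximizes $\int\log\det(K*\zeta)\,d\pi-m\int v\,d\zeta$. Differentiation in the direction $\delta_x$ gives $g(x)\geq0$, and differentiation in the directions $\pm\zeta$ gives $\int g\,d\zeta=0$. By convexity, we may symmetrize first $\zeta$ and then $\pi$.

Let $J=[x,x+1]$. Integrating $s\le2m$ over $[x-1,x+2]$ gives $\int_J\operatorname{tr}M^{-1}d\pi\le C$. In the maximin case $\operatorname{tr}M^{-1}\ge me^{-S/m}\ge c$ on $\operatorname{supp}\pi$, so $\pi(J)\le C$ in both cases. Since $K*(\zeta|_J)\le M$, for every $L\ge2$ we get

$$\frac m2\zeta(J)\le\int_Js\,d\zeta=\int\langle M^{-1},K*(\zeta|_J)\rangle\,d\pi\le CL+Ce^{-L}\zeta(J).$$

Hence $\zeta(J)\le C$ and $M\le CI$. In the maximin case $\det M\ge c$ on $\mathcal B$, so $M\ge cI$ there.

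Finally, let $\zeta'$ be another maximin solution. On $\operatorname{supp}\pi$ we have $\det(K*\zeta')\ge\det M$, and so $\langle M^{-1},K*\zeta'\rangle\ge m$. Therefore

$$\int s\,d\zeta'\ge m\pi(\mathcal B)=\int s\,d\zeta=m\int v\,d\zeta',$$

which gives $\int g\,d\zeta'=0$. $\square$

**A.2. Tools for Gaussian convolutions.** Let $\mathcal G$ be the class of entire functions with $|\Psi(x+iy)|\le Ce^{Cy^2}$. Up to a change of $C$, it is closed under sums, products and differentiation.

Call a signed measure *tame* if its variation on each unit interval is at most $C$. Call a distribution tame if it is a sum of derivatives of order at most $2m-2$ of tame measures. If $\tau$ is tame, then $\varphi*\tau\in\mathcal G$. In particular, $g$, $F$ and the entries of $M$ belong to $\mathcal G$.

With $\Phi$ the standard normal distribution function, put

$$\chi_a(x)=\Phi\Big(\frac{x-a}5\Big),\qquad\Delta^a_\tau=K*(\chi_a\tau)-\chi_a\,(K*\tau).$$

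For a tame measure $\tau$, the Gaussian tails of $K$ and $\chi_a'$ give

$$\|\Delta_\tau^a(\beta)\|\le Ce^{-c(\beta-a)^2}.\tag{A.1}$$

LEMMA A.1. *Let $\delta>0$ be small, and let $J=[a-L,a+L]$ with $L=C_0\sqrt{\log(1/\delta)}$ and $C_0$ large.*

(a) *If $\Psi\in\mathcal G$ and $|\Psi|\le\delta$ on $J$, then $|\Psi(a+z)|\le C\delta^{0.9}e^{C|z|^2}$ for $z\in\mathbb C$.*

*In* (b)–(e), *let $\tau$ be tame with $|\varphi*\tau|\le\delta$ on $J$.*

(b) *For $\Psi\in\mathcal G$, the value of $\tau$ at the test function $\Psi\varphi^2(\cdot-a)$ is $O(\delta^c)$.*

(c) *If $\tau=\zeta-\lambda$ with $\zeta\ge0$, then $\zeta$ has a support point within $C/\sqrt{\log(1/\delta)}$ of $a$.*

(d) *If $\tau=\pi-p\lambda$ with $\pi\ge0$ and $|p|,|p'|,|p''|\le C$, then $p(a)\ge-C/\log(1/\delta)$.*

(e) *If $\tau$ is a tame measure, then $\|\Delta^a_\tau(\beta)\|\le C\delta^{0.8}e^{-c(\beta-a)^2}$.*

PROOF. Take $a=0$. The function $\Psi(z)e^{-z^2/2}$ is $O(\delta)$ on the real line. The three lines theorem between the heights $0$ and $10\operatorname{Im}z$ gives (a).

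Let

$$\Gamma(\omega)=\int e^{i\omega x}\varphi(x)\,\tau(dx)=e^{-\omega^2/2}(\varphi*\tau)(i\omega).$$

This function grows at most polynomially on $\mathbb R$. By (a), it is $O(\delta^{1/2})$ for $|\omega|\le\Omega=c\sqrt{\log(1/\delta)}$. A shift of contour shows that

$$|\widehat{\Psi\varphi}(\omega)|\le Ce^{-c\omega^2}\qquad(\Psi\in\mathcal G),\tag{A.2}$$

so Parseval's formula gives (b).

Parseval's formula also gives $\int\psi(\Omega x)\varphi(x)\,\tau(dx)=O(\delta^{1/2})$ for a fixed Schwartz function $\psi$ with spectrum in $[-1,1]$. Let $\psi_1\ne0$ be a real even Schwartz function with spectrum in $[-\frac12,\frac12]$.

For (c) take $\psi=(C^2-x^2)\psi_1^2$ with $C$ so large that $\int\psi>0$, as in [8]. The Lebesgue part of the integral is at least $c/\Omega$, so $\zeta$ must charge $[-C/\Omega,C/\Omega]$.

For (d) take $\psi=\psi_1^2$. The integral against $\pi$ is nonnegative. The integral against $p\lambda$ is $p(0)+O(\Omega^{-2})$ times a positive factor of order $1/\Omega$.

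For (e), the growth bound is $|\varphi*\tau(x+iy)|\le Ce^{y^2/2}$. The proof of (a) and Cauchy's estimates then give $|\Gamma^{(j)}(\omega)|\le C\delta^{0.9}e^{10\omega^2}$ for real $\omega$ and $j\le2m-1$. The same holds when $\Gamma$ is centered at any $\beta$ with $|\beta|\le L/2$. Now

$$\chi_0(x)-\chi_0(\beta)=\frac1{2\pi}\int e^{i\omega\beta-25\omega^2/2}\,\frac{e^{i\omega(x-\beta)}-1}{i\omega}\,d\omega .$$

Hence each entry of $\Delta^0_\tau(\beta)$ is bounded by a combination of the integrals

$$\int e^{-25\omega^2/2}\,\frac{|\Gamma^{(j)}(\omega)-\Gamma^{(j)}(0)|}{|\omega|}\,d\omega=O(\delta^{0.9}),\qquad j\le2m-2.$$

A weighted geometric mean with (A.1) gives (e) for $|\beta|\le L/2$. For other $\beta$, (A.1) alone suffices. $\square$

**A.3. Proof of Proposition 3.2.** Suppose that $g\le e^{-T^2}$ on $[X-T,X+T]$. On this interval $V$ and $S$ are $O(e^{-cT^2})$. Put $\delta_*=(|\varepsilon|/B)^4$. No constant below depends on $A$, so by the choice of $A$ every term $O(e^{-cT})$ is at most $\delta_*^2$.

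*Step 1: the determinant is almost constant near $X$.* By (2.5), $s=\varphi*\tau_0$ for a tame distribution $\tau_0$ that is built from measures carried by $\operatorname{supp}\pi$. On our interval,

$$\varphi*(\tau_0-m\lambda)=m\varepsilon V-g=O(e^{-cT^2}).$$

The function $\Psi=\det M-1\in\mathcal G$ equals $e^S-1$ on $\operatorname{supp}\pi$, and every derivative of $\Psi^{2m}$ of order at most $2m-2$ contains a factor $\Psi$. So for $|a-X|\le T/2$, the value of $\tau_0$ at $\Psi^{2m}\varphi^2(\cdot-a)$ is $O(e^{-cT^2})$. Lemma A.1(b) gives

$$\int\Psi^{2m}\varphi^2(\cdot-a)\,d\lambda=O(e^{-cT^2}).$$

As $\Psi'$ is bounded on $\mathbb R$, it follows that $\Psi(a)=O(e^{-cT^2})$. By Lemma A.1(a), a bound of this form holds on the complex disc $|z-X|\le cT$.

*Step 2: the matrix is almost constant near $X$.* Let $D_n$ be the determinant of $(\varphi q_iq_j)*\zeta$, $0\le i,j<n$. Thus $D_0=1$, $D_1=1+F$ and $D_m=\det M$. With $Z=e^{\beta^2/2}D_1$, we have

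$$D_n=e^{-n\beta^2/2}\det(Z^{(i+j)})_{i,j<n}\Big/\prod_{j<n}j!\,.$$

Sylvester's determinant identity therefore gives the classical Toda relation

$$D_{n+1}D_{n-1}=D_n^2\Big(1+\frac1n(\log D_n)''\Big).\tag{A.3}$$

All $D_n$ with $n\leq m+1$ belong to $\mathcal G$, and $c\le D_n\le C$ on $\mathcal B$ for $n\le m$.

Suppose that $D_n$, with $n\le m$, has no zero in a disc of radius $cT$ about $X$, and put $y_n=\log D_n$. Then $\operatorname{Re}y_n\le CT^2$, so $|y_n|\le CT^2$ on a smaller disc by the Borel–Carathéodory inequality. Since $y_n$ is bounded on the real diameter, the two constants theorem gives $|y_n|\le CT$ after a further decrease of $c$. Cauchy's estimate then gives $|y_n''|\le C/T$ on a still smaller disc. By (A.3), $D_{n-1}$ has no zero there.

Step 1 starts this induction at $n=m$. On a disc of radius $cT$ we obtain

$$y_{n+1}-2y_n+y_{n-1}=\log(1+y_n''/n)\quad(0<n<m),\qquad y_0=0,\quad y_m=O(e^{-cT^2}).$$

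Solving this linear system gives $\max_n|y_n|\le C\max_n|y_n''|+Ce^{-cT^2}$ pointwise. Let $Y(r)$ be the maximum of all $|y_n|$ on $|z-X|\le r$. For a large constant $r_0$, Cauchy's estimate yields

$$Y(r)\le\tfrac12Y(r+r_0)+Ce^{-cT^2}.$$

Iterating this inequality, and using symmetry, we find

$$u,\ F,\ F',\dots,F^{(2m-2)}=O(e^{-cT})\qquad\text{within distance }cT\text{ of }\pm X.\tag{A.4}$$

*Step 3: a smooth substitute for $\pi$.* Convolution with $\varphi$ maps $\mathcal N$ onto itself. So there is $p\in1+\mathcal N$, with bounded coefficients, such that

$$G=\varphi*(\pi-p\lambda)$$

satisfies $G^{(i)}(X)=0$ for $i<2m-2$. Since $k*p=m$, we have $\mathcal LG=k*\pi-m$, and (2.5) gives

$$|\mathcal LG(x)|\le g(x)+m|\varepsilon V(x)|+C\int\|u(\beta)\|e^{-(\beta-x)^2/4}\,\pi(d\beta).\tag{A.5}$$

By (2.2) and (A.4), $G=O(e^{-cT})$ within $cT$ of $X$. Lemma A.1(d) shows that $p\ge-C/T$ on an interval of length $cT$. We claim that

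$$p\ge-CT^{-1/\gamma_0}\quad\text{on }\mathbb R,\tag{A.6}$$

where $\gamma_0\geq1$ depends only on $m$. For $m=2$ the function $p$ is periodic, and $\gamma_0=1$.

For $m>2$, fix $x_0$ and a large integer $n$, and put

$$Q(x)=\prod_j\cos^{2n}\big(\omega_j(x-x_0)/2\big).$$

As a trigonometric sum in $x-x_0$, $Q$ has nonnegative coefficients with sum $1$. Its mean value $\mathfrak M(Q)$ over $\mathbb R$ is at least $n^{-m}$. Wherever $Q\ge n^{-m-1}$, all phases $\omega_j(x-x_0)$ are within $Cn^{-1/3}$ of $2\pi\mathbb Z$. Consequently

$$\mathfrak M(Qp)=\big(p(x_0)+O(n^{-1/3})\big)\mathfrak M(Q).$$

The frequencies of $Qp$ are integer combinations of the algebraic numbers $\omega_j$, with coefficients at most $n+1$ in modulus. By Liouville's inequality, the nonzero ones have modulus at least $n^{-C}$. So $\mathfrak M(Qp)$ differs from the average of $Qp$ over our interval by $O(n^C/T)$. It follows that $p(x_0)\ge-Cn^{-1/3}-Cn^C/T$. Taking for $n$ a small power of $T$ proves (A.6). We set $\gamma=(m-1)\gamma_0$.

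*Step 4: two inequalities.* Put $H=\operatorname{tr}u-S$. Since $\operatorname{tr}u\ge\log\det M$, we have

$$H\ge0\ \text{ on }\mathcal B,\qquad\mathcal LF=H+S.\tag{A.7}$$

For $-X\le a\le X-5$ let $\chi=\chi_a-\chi_X$. Then $0\le\chi\le1$, and $\chi\ge\frac14$ on $[a,X]$. We combine three facts:

- $g\zeta=0$, so $\int\chi g\,d\lambda=-\int\chi g\,d\nu=\int\langle M^{-1},K*(\chi\nu)\rangle\,d\pi-m\int\chi v\,d\nu$;
- $k*p=m$, so $m\int\chi\,d\nu=\int p\operatorname{tr}(K*(\chi\nu))\,d\lambda$;
- on $\operatorname{supp}\pi$ we have $\langle M^{-1},u\rangle=m-\operatorname{tr}M^{-1}\le\log\det M=S$.

They give the energy inequality

$$\int\chi(g+pH)\,d\lambda\le\int\chi S\,d(\pi-p\lambda)-m\varepsilon\int\chi V\,d\nu+R_a-R_X,\tag{A.8}$$

where

$$R_a=\int\langle M^{-1}-I,\Delta_\nu^a\rangle\,d\pi+\int\operatorname{tr}\Delta^a_\nu\,d(\pi-p\lambda).$$

By (A.4) and Lemma A.1(e), $R_{\pm X}=O(e^{-cT})$. All of this remains true with $p$ replaced by $1$.

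We next bound the left side of (A.8) from below. Let $\delta\ge\delta_*$ be small. Assume that for some interval $J$ of length $2\delta^{-2}$,

$$\int_{J^c}\chi|H|\,d\lambda\le C\delta^2,\qquad\int\chi\,|S-\varepsilon\varphi*\mu_1|\,d\lambda\le C\delta^2.\tag{A.9}$$

We claim that then

$$\int\chi(g+pH)\,d\lambda\ge\frac c{(\log(1/\delta))^{m-1}}\int\chi(g+|H|)\,d\lambda-C\delta^2.\tag{A.10}$$

Put $\vartheta=c_1(\log(1/\delta))^{1-m}$, with a small constant $c_1$ fixed below. By (A.6) and the choice of $\gamma$, we have $p\ge-\vartheta$ if $A$ is large. Since $\mathcal Lp=m$ and the derivatives of $p$ are bounded, every point has a neighborhood of fixed length on which one of $p,\dots,p^{(2m-2)}$ has modulus at least $c$.

The sublevel set estimate [4] states that $|p^{(i)}|\ge c$ on an interval, with $i\geq1$, implies $\lambda\{|p|\le\vartheta\}\le C\vartheta^{1/i}$ there. So the set $\mathcal Z=\{x\in J:p(x)\le\vartheta\}$ has measure at most $C\vartheta^{1/(2m-2)}$ in each unit interval.

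The function $\Psi=\chi(\operatorname{tr}u-\varepsilon\varphi*\mu_1)$ belongs to $\mathcal G$ and differs from $\chi H$ by $O(\delta^2)$ in $L^1$. Apply Fourier inversion to $\Psi\varphi(\cdot-x)$, and use (A.2) for $|\omega|>C\sqrt{\log(1/\delta)}$. This gives

$$|\Psi(x)|\le C\sqrt{\log(1/\delta)}\,(\varphi*|\Psi|)(x)+\delta^4 .$$

Integrating over $\mathcal Z$ and choosing $c_1$ small, we get

$$\int_{\mathcal Z}\chi|H|\,d\lambda\le\frac14\int\chi|H|\,d\lambda+C\delta^2.$$

Hence $\int\chi p|H|\,d\lambda\ge\frac\vartheta2\int\chi|H|\,d\lambda-C\delta^2$. Since $H\geq0$ on $\mathcal B$ and $\int_{\mathcal B^c}\chi|H|\,d\lambda=O(e^{-cT^2})$, this proves (A.10).

*Step 5: the wave must be absorbed.* For $0\le x\le X$ define the nonincreasing functions

$$E(x)=\int_x^X(g+H)\,d\lambda,\qquad\bar E(x)=E(x)+\delta_*^2+|\varepsilon|e^{-cx^2}.$$

Inequality (A.8), with $a=-X$ and $p$ replaced by $1$, gives $E(0)\le C|\varepsilon|$. Integration by parts and (A.4) give

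$$\int_{-X}^X(H+S)\cos\omega_jx\,dx=\int_{-X}^X(\mathcal LF)\cos\omega_jx\,dx=O(e^{-cT}).$$

Choose $j$ as in Lemma 2.2, so that the contribution of $S$ has modulus at least $c|\varepsilon|$. Since $H$ is even and nonnegative on $[-X,X]$, we conclude that

$$c|\varepsilon|\le E(0)\le C|\varepsilon|.\tag{A.11}$$

By (2.2), (A.4) and (A.7),

$$|F^{(i)}|\le C\bar E\quad(i<2m-2),\qquad\|u\|\le C(\bar E+H)\qquad\text{on }[0,X].\tag{A.12}$$

In particular $F=O(|\varepsilon|)$ on $[-X,X]$. All derivatives of $F$ are bounded, so interpolation gives $\|u\|\le C|\varepsilon|^{1/2}$ there. On $\operatorname{supp}\pi$ we have $H=\operatorname{tr}u-\log\det M\le C\|u\|^2$, and this term can be absorbed in (A.12). Thus

$$\|u\|\le C\bar E\qquad\text{on }[0,X]\cap\operatorname{supp}\pi.\tag{A.13}$$

Insert (A.13) and (A.4) into (A.5), and apply (2.2) from the point $X$. The result is

$$|G(x)|\le C\Big(\bar E(y)+\int_y^X\bar E\,d\lambda+e^{-c(x-y)^2}\Big),\qquad0\le y\le x\le X.\tag{A.14}$$

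The last term accounts for $\beta<y$ in (A.5). For $y=0$ we can use the symmetry of $g$, $\|u\|$ and $\pi$ instead, and obtain

$$|G|\le C\Big(\bar E(0)+\int_0^X\bar E\,d\lambda\Big)\qquad\text{on }[-X,X].\tag{A.15}$$

*Step 6: the absorption takes place near the origin.* Let $\delta_j=2^{-j}E(0)$, and let $n$ be the first index with $\delta_n\le\delta_*$. Let $x_j$ be the first point with $E(x_j)=\delta_j$. We prove by downward induction that

$$x_{j+1}-x_j\le\delta_j^{-1/2},\qquad j=n-1,\dots,0.\tag{A.16}$$

Suppose that this holds for all indices larger than $j$ and fails for $j$. Write $\delta=\delta_j$, $r=\delta^{-1/2}$ and $y=x_{j+1}-r/2$. Then $y\ge x_j+r/2$. The induction hypothesis and the bound $B\delta_n\le\delta_n^{1/2}$ give

$$\bar E(y)\le C\delta,\qquad\int_y^X\bar E\,d\lambda\le C\delta^{1/2}.\tag{A.17}$$

Put $L=\log(1/\delta)$. By the pigeonhole principle, $[y+r/4,x_{j+1}]$ contains an interval $J_0=[a-L,a+L]$ with $\int_{J_0}H\,d\lambda\le CL\delta^{3/2}$. By (A.14), $G=O(\delta^{1/2})$ on $J_0$.

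Choose $w\in\mathcal N$ so that $\varphi*w$ and $F$ have the same derivatives of order less than $2m-2$ at $a$. By (A.12), the coefficients of $w$ are $O(\delta)$. By (2.2) and (A.7), $|\varphi*(\nu-w\lambda)|\le\delta^{1.4}$ on $J_0$.

We split $\Delta^a_\nu=\Delta^a_{\nu-w\lambda}+\Delta^a_{w\lambda}$. By Lemma A.1(e), the first summand contributes $O(\delta^{1.1})$ to $R_a$. By (A.1) and (A.13), the second contributes $O(\delta^2)$ to the first integral in $R_a$.

For the remaining term, $k*w=0$ gives $\operatorname{tr}\Delta^a_{w\lambda}=\varphi*\mathcal L(\chi_aw)$. Since $\mathcal Lw=0$, every term of $\mathcal L(\chi_aw)$ contains a derivative of $\chi_a$, so $|\mathcal L(\chi_aw)|\le C\delta e^{-c(x-a)^2}$. Therefore

$$\int\operatorname{tr}\Delta^a_{w\lambda}\,d(\pi-p\lambda)=\int G\,\mathcal L(\chi_aw)\,d\lambda=O(\delta^{3/2}).$$

Since $a\ge r/2$, the terms of (A.8) that contain $S$ and $V$ are $O(e^{-cr^2})$. So the right side of (A.8) is $O(\delta^{1.1})$.

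Conditions (A.9) hold with $J$ centered at $a$. Indeed, if $a+\delta^{-2}\le X$, then (A.17) gives $E(a+\delta^{-2})\le\delta^2\int_a^XE\,d\lambda\le C\delta^2$. Beyond $X$ we use (A.4) and the tail of $\chi$. The part to the left of $J$, and the second condition, are covered by the tail of $\chi$ and (2.4).

As $E(a)\ge\delta/2$, inequality (A.10) now yields

$$c\delta(\log(1/\delta))^{1-m}\le C\delta^{1.1}.$$

This is false, because $\delta\le C\varepsilon_0$. Hence (A.16) holds, and summation gives

$$\int_0^X\bar E\,d\lambda\le C|\varepsilon|^{1/2}.\tag{A.18}$$

*Step 7: the contradiction.* Take $a=-X$ and $\delta=|\varepsilon|$. By (A.12), (A.15) and (A.18), we have $F=O(\delta)$ and $G=O(\delta^{1/2})$ on $[-X,X]$. By Lemma 2.2, the right side of (A.8) equals

$$\varepsilon\int G\,d\mu_1-m\varepsilon\int F\,d\mu+O(\delta^2)=O(\delta^{3/2}).$$

Conditions (A.9) hold with $J$ centered at $0$, by (A.18), (A.4) and (2.4). So (A.10) and (A.11) bound the left side of (A.8) from below by $c\delta(\log(1/\delta))^{1-m}-C\delta^2$. For small $\varepsilon_0$ this is a contradiction. $\square$

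**A.4. Proof of Theorem 3.1.** By Lemma 2.3, for the upper bound it suffices to count the real zeros of the function $g$ of an even solution. The same lemma shows that $g\ge m/4$ for $|x|\ge B+C$. Since $g\in\mathcal G$, Jensen's formula centered at $B+C$ bounds the number of real zeros by $CB^2$. This proves the upper bound if $B<4T$.

If $B\ge4T$, Proposition 3.2 and symmetry show that every point of $[-B-C,B+C]$ lies within $5T$ of some $x$ with $g(x)>e^{-T^2}$. By Jensen's formula, $g$ has at most $CT^2$ zeros within $6T$ of such an $x$. Covering the interval by $O(B/T)$ of these neighborhoods gives $N\le CBT$.

For the lower bound, let $\zeta$ be any solution. By (2.4), the measure

$$(1+2/B)\,\lambda|_{[-B-\log B,\,B+\log B]}+\lambda|_{[-\log B,\,\log B]}$$

is feasible, so $\zeta(\mathbb R)\le2B+C\log B$. Consequently

$$c\int_{\mathcal B}F^2\,d\lambda\le\int_{\mathcal B}(\operatorname{tr}u-\log\det M)\,d\lambda\le m\zeta(\mathbb R)-2mB-\int_{\mathcal B}S\,d\lambda\le C\log B.$$

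Divide $\mathcal B$ into intervals of length $\log B$. Since $F'$ is bounded, an interval on which $\max|F|>B^{-1/4}$ contributes at least $cB^{-3/4}$ to the first integral. So $|F|\le B^{-1/4}$ on at least half of the intervals. By Lemma A.1(c), each of these contains at least $c(\log B)^{3/2}$ support points. $\square$

**A.5. Proof of Theorem 4.1.** The bound $CB^2$ follows from Jensen's formula as in A.4. For the lower bound fix $y\in[B/3,2B/3]$, and put

$$\Omega=B^{1/3},\qquad\sigma=\frac\kappa\Omega,\qquad\chi(x)=\frac1{e^{\sigma(x-y)}+e^{-\sigma(x-y)}},$$

where $\kappa>0$ is small. We write $\varrho$ for any quantity bounded by $C_\kappa e^{-c_\kappa\Omega^2}$. All other constants are independent of $\kappa$. Let

$$U=I-M^{-1},\qquad\mathcal E=\int_{\mathcal B}\chi\langle U,u\rangle\,d\lambda,\qquad\Delta=K*(\chi\nu)-\chi u .$$

By Lemma 2.3, $\mathcal E$ is finite and $\|\Delta\|\le C\sigma\chi$. If $M$ has eigenvalues $l_i$, then $\langle U,u\rangle=\sum_i(l_i-1)^2/l_i$. Since $l_i\le C$, we obtain

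$$\|u\|^2\le C\langle U,u\rangle,\qquad\|U\|\le C\big(\|u\|+\langle U,u\rangle\big).\tag{A.19}$$

By (2.5), $g(x)$ differs from $\int_{\mathcal B}\langle U(\beta),K(\beta-x)\rangle\,d\beta$ by $mv-k*\pi$. This function is bounded, and it is $O(e^{-cB^2})$ for $|x-y|\le B/6$. Also $\int\chi g\,d\nu=-\int\chi g\,d\lambda\le0$ and $\sigma B=\kappa\Omega^2$. Hence $\int_{\mathcal B}\langle U,K*(\chi\nu)\rangle\,d\lambda\le\varrho$. With the norm $\|Z\|_\chi^2=\int\|Z\|^2\chi^{-1}d\lambda$, inequality (A.19) gives

$$\mathcal E\le C\mathcal E^{1/2}\|\Delta\|_\chi+C\sigma\mathcal E+\varrho,\qquad\|\chi u\|_\chi^2\le C\mathcal E+\varrho.\tag{A.20}$$

To estimate $\Delta$, move $y$ to the origin and put $K_\pm(x)=e^{\mp\sigma x}K(x)$. Then

$$\Delta(\beta)=\sum_\pm\chi(\beta)e^{\pm\sigma\beta}\big((K-K_\pm)*(\chi\nu)\big)(\beta),$$

and the two scalar factors are positive with sum $1$. For $t=\pm\sigma/2$, the measure $\nu_t=e^{tx}\chi\nu$ has total variation at most $C/\sigma$. By Plancherel's theorem,

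$$\|K*(\chi\nu)\|_\chi^2=\frac1{2\pi}\sum_t\int\|\hat K(\omega+it)\|^2|\hat\nu_t(\omega)|^2\,d\omega .$$

The same formula holds for $K-K_\pm$, with the multiplier $\hat K(\omega+it)-\hat K(\omega+it\mp i\sigma)$.

The entries of $e^{\omega^2/2}\hat K(\omega)$ span all polynomials of degree at most $2m-2$, because the entries of $qq^T$ do. Thus $\|\hat K(\omega)\|$ is comparable to $(1+|\omega|)^{2m-2}e^{-\omega^2/2}$. For $|\omega|\le\Omega$ the multiplier is therefore at most $C\kappa\|\hat K(\omega+it)\|$ in norm. For $|\omega|>\Omega$ it is $O(e^{-\omega^2/4})$. It follows that

$$\|\Delta\|_\chi^2\le C\kappa^2\|\chi u+\Delta\|_\chi^2+\varrho .$$

For small $\kappa$, this and (A.20) give first $\|\Delta\|_\chi^2\le C\kappa^2\mathcal E+\varrho$, and then $\mathcal E\le\varrho$.

Since $F$ is an entry of $u$ and $F'$ is bounded, $|F(y)|\le Ce^{-c\Omega^2}$ for every $y\in[B/3,2B/3]$. By Lemma A.1(c), each point of $[0.4B,0.6B]$ lies within $C/\Omega$ of the support. Hence the design has at least $cB\Omega=cB^{4/3}$ support points. $\square$

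## REFERENCES

[1] ABBOTT, M. C. and MACHTA, B. B. (2019). A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit. *J. Stat. Phys.* **176** 214–227.

[2] BAKER, A. (1975). *Transcendental Number Theory*. Cambridge Univ. Press.

[3] BRAESS, D. and DETTE, H. (2007). On the number of support points of maximin and Bayesian optimal designs. *Ann. Statist.* **35** 772–792.

[4] CARBERY, A., CHRIST, M. and WRIGHT, J. (1999). Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* **12** 981–1015.

[5] CHALONER, K. and LARNTZ, K. (1989). Optimal Bayesian design applied to logistic regression experiments. *J. Statist. Plann. Inference* **21** 191–208.

[6] DETTE, H., HAINES, L. M. and IMHOF, L. A. (2007). Maximin and Bayesian optimal designs for regression models. *Statist. Sinica* **17** 463–480.

[7] DYTSO, A., YAGLI, S., POOR, H. V. and SHAMAI, S. (2020). The capacity achieving distribution for the amplitude constrained additive Gaussian channel: An upper bound on the number of mass points. *IEEE Trans. Inform. Theory* **66** 2006–2022.

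[8] FAN, L., ZOU, J., GAO, J. and WANG, J. (2026). Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel. arXiv:2612.08808.

[9] FIRDAUS, I M. T. H., BARLETTA, L. and DYTSO, A. (2026). An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel. arXiv:2612.01667.

[10] KARLIN, S. and STUDDEN, W. J. (1966). Optimal experimental designs. *Ann. Math. Statist.* **37** 783–815.

[11] LI (2026). Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow. arXiv:2612.10235.

[12] MATTINGLY, H. H., TRANSTRUM, M. K., ABBOTT, M. C. and MACHTA, B. B. (2018). Maximizing the information learned from finite data selects a simple model. *Proc. Natl. Acad. Sci. USA* **115** 1760–1765.

[13] POLYANSKIY, Y. and WU, Y. (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

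[14] SZEGŐ, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc., Providence, RI.

[15] WONG, W. K. (1992). A unified approach to the construction of minimax designs. *Biometrika* **79** 611–619.
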